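\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\begin{document}

\title{Inference with Random Forests\\ without a Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confidence intervals for random forests are usually justified by a central limit theorem. Such theorems are known when the partition ignores the responses, as in Mondrian random forests, or when each tree sees a vanishing fraction of the data. Greedy forests grown on bootstrap samples have neither property, and greedy trees need not be asymptotically normal. We show that no limit distribution is needed. Take an arbitrary statistic of independent observations, and form the percentile interval from half-samples or from Efron's bootstrap. We prove that this interval covers the median of its own central estimate with probability at least $1-\alpha-C\alpha^{-2}\eta^{1/7}$. Here $C$ is an absolute constant and $\eta$ measures the influence of one observation on the resampling distribution. As $\eta\to0$, the $95\%$ interval also covers any parameter for which the resampled statistic is median-unbiased, with limiting probability at least $94.97\%$. The proof rests on a version of Bobkov's isoperimetric inequality for the deletion of observations. We verify the influence condition for Breiman's algorithm on binned data. We also verify it, in every dimension and for every distribution with bounded responses, for CART forests with regularized leaves and slightly randomized splits. Neither honesty nor balanced splitting is required. The estimand is the median prediction of the forest, and we give conditions under which the regression function is covered as well.
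\end{abstract}

\tableofcontents

\section{Introduction}

A random forest (Breiman, 2001) averages trees whose splits are chosen greedily from the same responses that are then averaged in the leaves. Using the responses twice lets the forest adapt to the data. It also makes it hard to say how uncertain a prediction is.

One way around this difficulty is to draw the partition independently of the data. Mondrian random forests do so (Lakshminarayanan et al., 2014), and they attain minimax rates (Mourtada et al., 2020). Cattaneo, Klusowski and Underwood (2023) built a complete inference theory for them, consisting of a Berry--Esseen theorem, a variance estimator, a bias correction and coverage error bounds. They observed that nothing comparable was available for fully adaptive forests, and they proposed data-adaptive partitions as a direction for further work.

A second way is to grow each tree on a small subsample. The forest is then a $U$-statistic, and it is asymptotically normal around its expectation when its linear projection dominates (Mentch and Hooker, 2016; Peng et al., 2022). Wager and Athey (2018) and Athey et al.\ (2019) verify this in fixed dimension for trees that are honest, meaning that splits and leaf values use separate samples, and whose splits are balanced. Syrgkanis and Zampetakis (2020) treat honest forests with many binary covariates. All these results take subsamples of size $o(n)$. For a single tree with Gaussian errors, there are also selective inference methods (Neufeld et al., 2022; Bakshi et al., 2024).

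These theories leave out the usual practice of growing greedy trees on bootstrap samples, and the obstacle is not merely technical. Split points have cube-root limit laws (B\"uhlmann and Yu, 2002). Splits made on noise concentrate near the edges of cells (Cattaneo et al., 2022). With one covariate, a deep forest retains a nonvanishing variance (Chetverikov et al., 2026). Even a stump choosing between two equally good covariates has a non-Gaussian limit, as we recall in Section~\ref{sec:forests}.

General resampling theory offers limited help here. The bootstrap often fails to estimate a non-Gaussian limit law, and subsampling (Politis and Romano, 1994) requires a limit law and a rate of convergence. Austern and Syrgkanis (2020) characterize the bootstrap distribution of statistics that are close to smooth functions, and they restore coverage by modifying the interval. The HulC of Kuchibhotla et al.\ (2024), related to the typical values of Hartigan (1969), takes the range of estimates from about $\log_2(2/\alpha)$ disjoint batches. It needs only small median bias, so it can be applied to forests trained on those batches. However, it depends on the choice of batches, and in regular problems it is wider than the Wald interval by a constant factor. There is also a hint that the ordinary percentile interval behaves better than bootstrap inconsistency suggests. In monotone regression, its limiting coverage has been computed numerically and exceeds the nominal level (Chakraborty and Ghosal, 2021; Groeneboom and Jongbloed, 2023).

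\subsection{Contributions}

Our first contribution is a finite-sample coverage theorem for the percentile interval of an \emph{arbitrary} statistic. It assumes no limit distribution, rate of convergence, smoothness, moment bound or restriction on the dimension. The only quantity in the error term is the influence of a single observation on the resampling distribution.

Classical theory shows that a resampling probability, such as the fraction of replicates lying below the target, is asymptotically uniform in regular problems. Theorem~\ref{thm:dispersion} shows that when the influence is small, such a probability is \emph{never more dispersed than a uniform variable}. Hence irregularity can make the percentile interval conservative, but cannot make it undercover its median target (Theorem~\ref{thm:ci}). The level is attained by the sample mean. The result is false without the influence condition, and it is false for intervals built from a resampling standard error.

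Our second contribution is to bound the influence for fully adaptive forests. Theorem~\ref{thm:binned} covers every algorithm applied to binned data, with up to about $n/\log n$ bins. In particular, the $2.5\%$ and $97.5\%$ quantiles of the tree predictions in Breiman's own forest then form a valid interval. Theorem~\ref{thm:smoothed} covers a slightly smoothed CART forest for every distribution with bounded responses, with a bound that is free of the dimension. In both cases the trees may use bootstrap samples, reuse the responses and make unbalanced splits.

These results settle the distributional part of the inference problem for the forests named. They do not remove bias. Like Mentch and Hooker (2016), we cover a central value of the forest's own sampling distribution, here its median. The regression function is covered when the median bias vanishes. Theorem~\ref{thm:regression} proves this for non-honest forests in a sparse high-dimensional model, but we do not prove it for general smooth regression functions.

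Our tools come from isoperimetry. In Gaussian space, the normal quantile of a smoothed probability is a Lipschitz function (Bakry and Ledoux, 1996; see also Salman et al., 2019), and Lipschitz functions concentrate (Borell, 1975). We prove counterparts of both facts for resampling. The first adapts the bound on linear Fourier weight of Khot et al.\ (2007). The second follows the induction of Bobkov (1997), with third-order errors as in De et al.\ (2016). The principle that low influences lead to Gaussian extremal problems is that of Mossel et al.\ (2010). Soloff et al.\ (2024) showed that bagging limits the average effect of deleting one observation; we need the sharp constant in a bound of that kind.

\subsection{Organization}

Section~\ref{sec:setup} defines the resampling schemes, the interval and the influence. Section~\ref{sec:inference} gives the general theory. Section~\ref{sec:forests} applies it to forests, and Section~\ref{sec:implementation} discusses computation. Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{sec:proofs}.

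\subsection{Notation}

We write $\Phi$ for the standard normal distribution function, $\xi$ for a standard normal variable, and $z=\Phi^{-1}(1-\alpha/2)$. The Gaussian isoperimetric function is $I(u)=\Phi'(\Phi^{-1}(u))$, with $I(0)=I(1)=0$. The maximum of $s$ and $t$ is $s\vee t$, and $t_+=t\vee0$. The letter $C$ denotes an absolute constant and $C_\alpha$ a constant depending only on $\alpha$; both may change between lines.

\section{Setup}\label{sec:setup}

There are three sources of randomness: the data, the resampling weights, and the internal randomness of the algorithm.

\subsection{Data generation}

\begin{assumption}[Data generation]\label{ass:data}
The observations $Z_1,\dots,Z_n$ are independent random elements of a measurable space, and $n\ge4$ is even.
\end{assumption}

In regression, $Z_i=(X_i,Y_i)$ and $\mu(x)=\E[Y_i\mid X_i=x]$. The space and the distributions may change with $n$.

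\subsection{Percentile intervals}

\begin{assumption}[Resampling]\label{ass:resample}
The weights $W=(W_1,\dots,W_n)$ are independent of the data and follow one of two schemes.
\begin{itemize}
\item Half-sampling: $W_i=2\cdot\one\{i\in H\}$, where $H$ is a uniformly random set of $n/2$ indices.
\item Bootstrap: $W_i$ is the number of times $i$ occurs in $n$ independent uniform draws from $\{1,\dots,n\}$.
\end{itemize}
The statistic $G$ is a real measurable function of $W$, of the observations $(Z_i:W_i>0)$, and of an independent random seed.
\end{assumption}

For us, $G$ will be the prediction at a point $x$ of a tree, or of an entire forest, trained on the resample. Write $\Pb_*$ and $\E_*$ for probability and expectation given the data, and set $q_u=\inf\{t:\Pb_*(G\le t)\ge u\}$. The central estimate and the percentile interval (Efron, 1981) are
\[
\hat\theta=q_{1/2},\qquad \CI=[\,q_{\alpha/2}-a,\ q_{1-\alpha/2}+a\,].
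\]
The usual interval has $a=0$. A small tolerance $a>0$ lets us ignore numerically negligible changes in $G$. Following Kuchibhotla et al.\ (2024), the median bias of $G$ for a number $\theta$ is
\[
b(\theta)=\bigl(\Pb(G<\theta)\vee\Pb(G>\theta)-\tfrac12\bigr)_+ .
\]

\subsection{Influence}

\begin{definition}[Influence]\label{def:influence}
For measurable $\psi:\R\to[0,1]$, let
\[
p=\E_*[\psi(G)],\qquad p_i=\E_*[\psi(G)\mid W_i=0],\qquad D_i=p-p_i,\qquad c_i=\E_*[\psi(G)(W_i-1)],
\]
and put $\eta(\psi)=\E\bigl[\|D\|_\infty+\|D-c\|_2\bigr]$. For $a>0$, let $\eta_a$ be the supremum of $\eta(\psi)$ over monotone $\psi$ with Lipschitz constant at most $1/a$. Let $\eta_0$ be the supremum over all monotone $\psi$.
\end{definition}

Note that $p_i$ does not depend on $Z_i$. Under half-sampling,
\begin{equation}\label{eq:half}
D_i=c_i=\tfrac12\bigl(\E_*[\psi(G)\mid i\in H]-\E_*[\psi(G)\mid i\notin H]\bigr).
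\end{equation}
So the second term of $\eta(\psi)$ vanishes, and $\eta_a$ is small when no single observation noticeably shifts the resampling distribution. Under the bootstrap, the second term is small when drawing an observation twice has about twice the effect of drawing it once.

Small influence is a condition on a distribution, not on individual replicates. It allows $G$ to be a discontinuous function of the data.

\section{Inference without a central limit theorem}\label{sec:inference}

We first bound the sensitivity of $p$ to deletions, then show that this bound limits the spread of $p$, and finally deduce coverage.

\subsection{Gradient and isoperimetric bounds}

The first lemma holds for every realization of the data.

\begin{lemma}[Gradient bound]\label{lem:gradient}
Under Assumptions~\ref{ass:data} and~\ref{ass:resample}, $\|D\|_2\le2$, $\|c\|_2\le1$, and
\[
\|c\|_2\le I(p)+C\|c\|_\infty^{1/2}.
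\]
\end{lemma}

Since $(\Phi^{-1})'=1/I$, the lemma says that $\Phi^{-1}(p)$ has a deletion gradient of length at most about one. The second lemma turns such a bound into a statement about the distribution of $p$.

\begin{lemma}[Isoperimetry under deletion]\label{lem:bobkov}
Grant Assumption~\ref{ass:data} and let $\delta\in(0,1/2)$. Let $g,g_1,\dots,g_n$ be measurable functions of the data with values in $[\delta,1-\delta]$, where $g_i$ does not depend on $Z_i$. Then
\[
I(\E g)\le \E\sqrt{I(g)^2+\sum_{i=1}^n(g-g_i)^2}+\frac1{\delta^2}\sum_{i=1}^n\E|g-g_i|^3 .
\]
\end{lemma}

The use of deletions matters. Resampling controls the effect of removing an observed point, but gives no pointwise control on the effect of adding an unobserved one.

\subsection{Comparison with the uniform distribution}

\begin{theorem}[Dispersion of resampling probabilities]\label{thm:dispersion}
Grant Assumptions~\ref{ass:data} and~\ref{ass:resample}, and let $\psi:\R\to[0,1]$ be measurable. Suppose $0<\gamma\le u<v\le1-\gamma$, $\Pb(p\ge v)\ge\gamma$ and $\Pb(p>u)\le1-\gamma$. Then
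\[
\Phi^{-1}\bigl(\Pb(p>u)\bigr)-\Phi^{-1}\bigl(\Pb(p\ge v)\bigr)
\ \ge\ \Phi^{-1}(v)-\Phi^{-1}(u)-C\gamma^{-2}\eta(\psi)^{1/7}.
\]
\end{theorem}

A uniform $p$ gives equality without the error term. In general, the quantiles of $\Phi^{-1}(p)$ are no further apart than those of a standard normal variable, up to the error. Theorem~\ref{thm:dispersion} thus plays the role of a one-sided Berry--Esseen theorem, for statistics that may have no limit law at all.

\subsection{Confidence intervals}

\begin{theorem}[Confidence intervals]\label{thm:ci}
Grant Assumptions~\ref{ass:data} and~\ref{ass:resample}, and let $\alpha\in(0,1/2]$ and $a\ge0$.
\begin{enumerate}
\item[(i)] If $\theta$ is a median of the sampling distribution of $\hat\theta$, then
\[
\Pb(\theta\notin\CI)\le\alpha+C\alpha^{-2}\eta_a^{1/7}.
\]
\item[(ii)] For every $\theta\in\R$,
\[
\Pb(\theta\notin\CI)\le\frac{\alpha+4b(\theta)}{1-\alpha}+C_\alpha\eta_a^{1/7}.
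\]
\item[(iii)] If $\alpha=0.05$ and $\eta_a+b(\theta)\to0$ along a sequence of problems, then $\liminf\Pb(\theta\in\CI)\ge0.9497$.
\end{enumerate}
\end{theorem}

Part (i) concerns the full-sample estimate $\hat\theta$. Parts (ii) and (iii) apply to any parameter with small median bias. For half-samples of i.i.d.\ data, one such parameter is the median output of the algorithm trained on $n/2$ observations.

The interval is no longer than the variability of $G$ requires. If $\Pb_*(|G-\theta|>t)<\alpha/2$, then both quantiles lie within $t$ of $\theta$. Markov's inequality therefore gives
\begin{equation}\label{eq:length}
\Pb\bigl(\text{length of }\CI>2a+2t\bigr)\le\frac2\alpha\,\Pb(|G-\theta|>t).
\end{equation}
So the interval shrinks at the rate at which $G$ concentrates, which need not be known.

Four examples show which features of Theorem~\ref{thm:ci} are necessary. In the first two we half-sample fair Bernoulli variables, so $\eta_0\to0$ by Theorem~\ref{thm:binned} below. With $\bar Z_H$ the half-sample mean, $\Pb_*(\bar Z_H\le1/2)$ is then asymptotically uniform.

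\emph{The level is attained.} For $G=\bar Z_H$, the coverage of $1/2$ tends to $1-\alpha$.

\emph{Standard errors cannot replace percentiles.} Take $G=\operatorname{sign}(\bar Z_H-1/2)$, so that $b(0)=0$. Then $\E_*G$ converges in law to a variable $U$ that is uniform on $[-1,1]$, and $\Var_*G$ converges to $1-U^2$. The interval $\E_*G\pm z(\Var_*G)^{1/2}$ covers $0$ with limiting probability $z/\sqrt{1+z^2}$. This is $89.1\%$ at the nominal $95\%$ level.

\emph{Small influence is needed.} Let $G=\max_{i\in H}Z_i$ for continuous i.i.d.\ data, and let $\theta$ be its median. With probability $1/4$, all $n$ observations lie below $\theta$. For $a=0$ the coverage is thus at most $3/4$, whatever $\alpha$ is.

\emph{The bootstrap needs the term $\|D-c\|_2$.} Let $G$ be the mean of fair Bernoulli data over the distinct indices in a bootstrap sample. Its resampling variance is asymptotically $1/(e-1)$ times the variance of the sample mean. The limiting coverage of the $95\%$ interval is $2\Phi(z/\sqrt{e-1})-1$, or about $86.5\%$.

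\section{Adaptive random forests}\label{sec:forests}

We now bound the influence for greedy forests. First we recall why a normal approximation is unavailable.

Let the data consist of two fair binary covariates and a fair binary response, all independent. Fit one CART stump. Its standardized prediction converges in law to $\xi_0+\xi_J$, where $\xi_0,\xi_1,\xi_2$ are independent standard normals and $J\in\{1,2\}$ maximizes $|\xi_j|$. The density of $\xi_J$ vanishes at zero. By Cram\'er's decomposition theorem, the limit is therefore not Gaussian. This example satisfies the hypotheses of the next theorem.

\subsection{Breiman's forest on binned data}

\begin{theorem}[Influence for binned data]\label{thm:binned}
Grant Assumptions~\ref{ass:data} and~\ref{ass:resample}, with either scheme. Suppose the $Z_i$ are i.i.d.\ on a finite set, each element of which has probability at least $\pi\ge16(\log n)/n$. Suppose $G$ depends only on the seed and on how often each element occurs in the resample. Then
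\[
\eta_0\le C(n\pi)^{-1/2}.
\]
\end{theorem}

Combined with Theorem~\ref{thm:ci}(i), this shows that the ordinary percentile bootstrap is asymptotically valid for the median of $\hat\theta$, for every statistic of a contingency table whose expected counts are at least $16\log n$.

For example, let the response be binary with $\mu$ bounded away from $0$ and $1$. Let the covariates have a density bounded below on $[0,1]^d$, and round them to a grid of mesh $h$. It suffices that $nh^d/\log n\to\infty$. Such a grid can be much finer than the bandwidth $n^{-1/(d+2\beta)}$ appropriate for a $\beta$-H\"older function.

No condition is placed on the algorithm, so we may take $G$ to be a single CART tree with any stopping rule and any number of candidate features. Under the bootstrap, the replicates of $G$ are then the trees of Breiman's forest. The estimate $\hat\theta$ is their median, and $\CI$ is read off from their quantiles without refitting. To study the usual average of trees instead, take $G$ to be the whole forest trained on a resample.

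\subsection{Smoothed CART forests in any dimension}

Binning does not help when $d$ is large. In that case we smooth the algorithm slightly and leave the data alone.

\begin{definition}[Smoothed CART forest]\label{def:smoothed}
Let the responses lie in $[0,1]$. Fix integers $B,L,k\ge1$, a temperature $\tau>0$, and a finite family $\cC$ of measurable subsets of the covariate space. Given a half-sample, grow $B$ trees of depth $L$ independently as follows.
\begin{enumerate}
\item Draw at most $n/2$ training points from the half-sample, with or without replacement.
\item A candidate in $\cC$ divides a cell into two children, with training counts $N_1,N_2$ and mean responses $\bar Y_1,\bar Y_2$. With $\nu=N_1N_2/(N_1+N_2)$, its score is
\[
\nu\,|\bar Y_1-\bar Y_2|\big/\sqrt{k\vee\nu},
\]
or zero if a child is empty.
\item At each node, offer a nonempty random subfamily of $\cC$, drawn independently of the data. Choose the offered candidate that maximizes its score plus $\tau$ times an independent standard Gumbel variable.
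\item A cell with $N$ training points and response total $T$ has value $\bigl(T+(k-N)_+\,y\bigr)/(k\vee N)$. Here $y$ is the value of its parent, or $1/2$ at the root.
\end{enumerate}
The statistic $G$ is the average over the trees of the value of the depth-$L$ cell containing $x$.
\end{definition}

When both children have at least $2k$ points, the squared score is exactly the CART impurity decrease. When a leaf has at least $k$ points, its value is the usual mean. Smaller cells are shrunk toward their parents, in the spirit of Agarwal et al.\ (2022). The family $\cC$ may contain axis-aligned splits on an arbitrarily fine grid, as well as oblique splits. Step 3 includes feature subsampling, and its randomization is the exponential mechanism of McSherry and Talwar (2007).

\begin{theorem}[Influence for smoothed CART forests]\label{thm:smoothed}
Grant Assumption~\ref{ass:data} and use half-sampling. For the forest of Definition~\ref{def:smoothed}, every $x$ and every $a>0$,
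\[
\eta_a\le\frac2\tau\sqrt{\frac{BL}{k}}+\frac{L+1}{ka}.
\]
\end{theorem}

The bound involves neither the distribution, the dimension nor the family $\cC$. The randomization can be far smaller than the sampling noise, which moves the scores on a scale of order one. Indeed, the chosen split loses at most $\tau\log|\cC|$ in expected score. For instance, take
\[
\tau=\frac1{\log|\cC|\,\log n},\qquad k\ge BL(\log|\cC|)^2(\log n)^3,\qquad a=\frac{(L+1)\log n}{k}.
\]
Then the loss in score and $\eta_a$ both tend to zero. If also $k\gg(L\log n)^2$, the tolerance is negligible beside $k^{-1/2}$, the order of the standard error of a mean of $k$ responses. The smoothing does not make the trees honest, since they still pick essentially the best split on the sample used for prediction.

\subsection{Gaussian responses}

With Gaussian errors, adding noise can replace resampling, and no influence condition is needed. The following prototype of Theorem~\ref{thm:ci} is a direct consequence of the two classical Gaussian facts quoted in the introduction. It applies to Breiman's algorithm with any settings.

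\begin{proposition}[Added noise]\label{prop:gauss}
Given the covariates, let $Y_i\sim\mathcal N(\mu(X_i),\sigma_i^2)$ be independent, with $\sigma_i\le\bar\sigma$. Let $G$ be any measurable function of the covariates, a seed and $(Y_i+\bar\sigma\xi_i')_{i\le n}$, where the $\xi_i'$ are new independent standard normals. Define $\hat\theta$ and $\CI$ from the law of $G$ given the data, with $a=0$. Conditionally on the covariates, $\CI$ covers any median of $\hat\theta$ with probability at least $1-\alpha$.
\end{proposition}

\subsection{Covering the regression function}

By Theorem~\ref{thm:ci}, inference on $\mu(x)$ reduces to showing that $b(\mu(x))\to0$. This concerns one probability, and it can follow from symmetry even when a forest overfits.

\begin{theorem}[Median bias of non-honest forests]\label{thm:regression}
Let the data be i.i.d., with $Y_i\in[0,1]$ and $Y_i-\mu(X_i)$ symmetric given $X_i$. Use the forest of Definition~\ref{def:smoothed} with $k\le n/2$, training each tree on the half-sample or on a bootstrap sample of size $n/2$ drawn from it.
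\begin{enumerate}
\item[(i)] If $\mu$ is constant, then $b(\mu(x))=0$.
\item[(ii)] Let $X_i\in\{0,1\}^d$ and $\mu(x)=g(x_J)$, for a fixed set $J$ and a fixed function $g$. Suppose $X_{iJ}$ has a fixed law with full support and is independent of the other covariates. Suppose that on every subcube of $\{0,1\}^J$ of positive dimension, the conditional mean of $Y_i$ differs between the two values of some free coordinate. Let $\cC$ consist of the $d$ coordinate splits, all offered at every node. If $L\ge|J|$, $\tau\le1$, $k=o(n)$ and $\log(dB)=o(\sqrt n)$, then $b(\mu(x))\to0$ for every $x$.
\end{enumerate}
In either case, if the bound in Theorem~\ref{thm:smoothed} tends to zero, the $95\%$ interval covers $\mu(x)$ with limiting probability at least $94.97\%$.
\end{theorem}

The condition on $g$ holds for Lebesgue-almost every function. In part (ii), $d$ may far exceed $n$, and the trees keep splitting on noise after they have found $J$. The reflection argument behind part (i) was used for the mean bias by Chetverikov et al.\ (2026).

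Whenever a central limit theorem centered at $\mu(x)$ is available, it also gives $b(\mu(x))\to0$. This is the case for the undersmoothed Mondrian forests of Cattaneo et al.\ (2023). For those forests, Theorem~\ref{thm:ci} then removes the need for a variance estimator. With lifetime $\lambda$ and bounded responses, Appendix~\ref{sec:proofs_forests} shows that $\eta_a=O(\lambda^d/(na))$. The tolerance can therefore be negligible beside the standard error $\sqrt{\lambda^d/n}$.

\section{Implementation}\label{sec:implementation}

In practice one draws $K$ independent resamples, computes $G$ on each, and reports the empirical quantiles. The cost is $K$ fits of the algorithm, which can run in parallel. For a forest, this is the grouping of trees by half-sample used by Athey et al.\ (2019), with percentiles in place of a variance estimate.

By the Dvoretzky--Kiefer--Wolfowitz inequality (Massart, 1990), the empirical distribution function of the replicates is uniformly within $t$ of the exact one with probability at least $1-2e^{-2Kt^2}$. On this event, the computed interval contains the exact interval with $\alpha$ replaced by $\alpha+2t$. If $\alpha+2t\le1/2$, the bound in Theorem~\ref{thm:ci}(i) thus increases by at most $2t+2e^{-2Kt^2}$.

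\section{Conclusion}\label{sec:conclusion}

Percentile intervals do not need asymptotic normality, or even a consistent bootstrap. Once no single observation controls the resampling distribution, the regular case is the least favorable one for coverage of the median. This gives inference for greedy forests without honesty, balanced splits or small subsamples.

Three problems remain. The first is to bound the influence of unsmoothed CART with large leaves on continuous data. The second is to control the median bias of non-honest forests for smooth regression functions. The third is to improve the exponent $1/7$, which we do not expect to be optimal.

\appendix
\section{Proofs and technical results}\label{sec:proofs}

\subsection{Overview of proof strategies}

The coefficient $c_i$ is the covariance between $\psi(G)$ and the weight $W_i$. A variable with values in $[0,1]$ and mean $p$ has covariance at most $I(p)$ with a standard normal variable. A linear form in the weights with small coefficients is nearly normal, and this gives Lemma~\ref{lem:gradient}. It is the only normal approximation in the argument, and it concerns the weights alone.

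Lemma~\ref{lem:bobkov} is proved by revealing one observation at a time. The identity $II''=-1$ cancels the second-order term at each step. Applying the lemma to a smooth step function of $p$ gives a differential inequality for the distribution of $p$, whose integral is Theorem~\ref{thm:dispersion}.

\subsection{Preliminary facts}

The function $I$ is concave and symmetric about $1/2$, with $I'=-\Phi^{-1}$ and $II''=-1$. Concavity gives $I(s+t)\le I(s)+I(t)$, and $I(u)\ge u/2$ for $u\le1/2$. Standard Gaussian tail bounds give $I(u)\le Cu^{6/7}$, and $|I'|/I\le1/\delta$ on $[\delta,1-\delta]$. If $f\in[0,1]$ has mean $p\in(0,1)$ and $t\in\R$, then for any integrable $S$,
\begin{equation}\label{eq:NP}
\E[fS]\le \E(S-t)_++tp .
\end{equation}
For $S=\xi$ and $t=\Phi^{-1}(1-p)$, the right side equals $I(p)$.

We use two published inequalities. The first is the Wasserstein form of the Berry--Esseen theorem (Goldstein, 2007). If $\zeta_l$ are independent and centered with total variance $V>0$, then
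\begin{equation}\label{eq:BE}
d_W\Bigl(\sum_l\zeta_l,\ \sqrt V\xi\Bigr)\le\frac CV\sum_l\E|\zeta_l|^3,
\end{equation}
where $d_W$ is the supremum of differences in expectation over $1$-Lipschitz functions. The second is the Efron--Stein inequality (Boucheron et al., 2013, Section 3.1). If $F$ is a function of independent variables and $F_l$ does not depend on the $l$th, then
\begin{equation}\label{eq:ES}
\Var F\le\sum_l\E(F-F_l)^2 .
\end{equation}

\subsection{Proofs for Section~\ref{sec:inference}}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Condition on the data. Put $f=\psi(G)$, $\sigma=\|c\|_2$ and $S=\sum_ic_i(W_i-1)$. Since $\sum_iW_i=n$, we have $\sum_ic_i=0$. Also $\E_*S=0$ and $\E_*[fS]=\sigma^2$. In the first two parts we may assume $\sigma>0$, which forces $p\in(0,1)$.

\emph{Part 1: $d_W(S,\sigma\xi)\le C\|c\|_\infty$.}
Under the bootstrap, $S$ is a sum of $n$ independent uniform draws from the list $c_1,\dots,c_n$. Its variance is $\sigma^2$, and the claim follows from \eqref{eq:BE}.

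Under half-sampling, generate $H$ by drawing a uniform perfect matching of the indices and then choosing one member of each pair by a fair coin. Given the matching, $S$ is a sum of independent terms $\pm(c_i-c_j)$. Its conditional variance is $V=\sigma^2-2Q$, where $Q$ is the sum of $c_ic_j$ over matched pairs. By \eqref{eq:BE}, $S$ is conditionally within $C\|c\|_\infty$ of $\sqrt V\xi$.

A given pair is matched with probability $1/(n-1)$. Two disjoint pairs are both matched with probability $1/((n-1)(n-3))$. Since $\sum_ic_i=0$, the sum of $c_ic_jc_lc_m$ over ordered quadruples of distinct indices equals $3\sigma^4-6\sum_ic_i^4$. Hence
\[
\E_*Q^2\le\frac{\sigma^4}{2(n-1)}+\frac{3\sigma^4}{4(n-1)(n-3)}\le\frac{C\sigma^4}n .
\]
It follows that $\E_*|\sqrt V-\sigma|\le2\E_*|Q|/\sigma\le C\sigma/\sqrt n\le C\|c\|_\infty$, which proves the claim.

\emph{Part 2: bounds on $c$.}
Apply \eqref{eq:NP} with $t=\sigma\Phi^{-1}(1-p)$, and use Part 1 on the function $(\,\cdot-t)_+$. This gives $\sigma^2\le\sigma I(p)+C\|c\|_\infty$. If $\sigma>I(p)$, then $(\sigma-I(p))^2\le\sigma(\sigma-I(p))\le C\|c\|_\infty$, as required. In both schemes $\E_*S^2\le\sigma^2n/(n-1)$. So $\sigma^2=\E_*[(f-1/2)S]\le\sigma$, and $\sigma\le1$.

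\emph{Part 3: the bound on $D$.}
Under half-sampling, $D=c$. Under the bootstrap, let $\pi_0=\Pb(W_i=0)=(1-1/n)^n\ge1/4$, so that $D_i=-\Cov_*(f,\one\{W_i=0\})/\pi_0$. Let $F=\sum_iD_i\one\{W_i=0\}$. Removing a draw equal to $i$ changes $F$ by at most $|D_i|$, so \eqref{eq:ES} gives $\Var_*F\le\|D\|_2^2$. Since $\Var_*f\le1/4$, we obtain $\|D\|_2^2=-\Cov_*(f,F)/\pi_0\le2\|D\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bobkov}]
\emph{Part 1: one variable.} We claim that for $s,t\in[\delta,1-\delta]$,
\begin{equation}\label{eq:one}
I(t)+I'(t)(s-t)\le\sqrt{I(s)^2+(s-t)^2}+\delta^{-2}|s-t|^3 .
\end{equation}
Fix $t$, call the left side $\ell(s)$, and set $R(s)=\ell(s)^2-I(s)^2-(s-t)^2$. Then $R(t)=R'(t)=0$. Because $II''=-1$,
\[
R''(s)=2I'(t)^2-2I'(s)^2 .
\]
The derivative of $(I')^2$ is $-2I'/I$, which is at most $2/\delta$ in absolute value. Thus $|R''(s)|\le4|s-t|/\delta$, and $|R(s)|\le|s-t|^3/\delta$. By concavity, $\ell(s)\ge I(s)\ge\delta/2$. Dividing $R(s)$ by $\ell(s)+\sqrt{I(s)^2+(s-t)^2}\ge\delta$ proves \eqref{eq:one}.

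\emph{Part 2: induction.} Let $\cF_j$ be generated by $Z_1,\dots,Z_j$. Define
\[
M_j=\E[g\mid\cF_j],\qquad V_j=\bigl(\E[g-g_i\mid\cF_j]\bigr)_{i\le j},\qquad \Psi_j=\sqrt{I(M_j)^2+\|V_j\|_2^2}.
\]
Since $g_j$ does not depend on $Z_j$ and the observations are independent, $t_j=\E[g_j\mid\cF_j]$ is $\cF_{j-1}$-measurable. The last coordinate of $V_j$ is $M_j-t_j$. Its other coordinates have conditional mean $V_{j-1}$ given $\cF_{j-1}$. Jensen's inequality for the Euclidean norm gives
\[
\E[\Psi_j\mid\cF_{j-1}]\ge\sqrt{A_j^2+\|V_{j-1}\|_2^2},\qquad
A_j=\E\Bigl[\sqrt{I(M_j)^2+(M_j-t_j)^2}\Bigm|\cF_{j-1}\Bigr].
\]
Put $e_j=\delta^{-2}\E[|M_j-t_j|^3\mid\cF_{j-1}]$. By \eqref{eq:one} and concavity,
\[
A_j\ge I(t_j)+I'(t_j)(M_{j-1}-t_j)-e_j\ge I(M_{j-1})-e_j .
\]
The map $y\mapsto\sqrt{y^2+\|V_{j-1}\|_2^2}$ is increasing and $1$-Lipschitz on $[0,\infty)$. Therefore $\E[\Psi_j\mid\cF_{j-1}]\ge\Psi_{j-1}-e_j$. Sum over $j$, noting that $\Psi_0=I(\E g)$ and that $\E e_j\le\delta^{-2}\E|g-g_j|^3$ by Jensen's inequality.
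\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dispersion}]
It suffices to prove the bound with any $\eta>\eta(\psi)$ in place of $\eta(\psi)$. The left side of the claim is nonnegative, and $\Phi^{-1}$ is $(2/\gamma)$-Lipschitz on $[\gamma,1-\gamma]$. So we may assume that $\varepsilon=\eta^{1/6}$ satisfies $\varepsilon<1/2$ and $u<v-\varepsilon$.

Let $\Delta=\|D\|_\infty$ and $r=(\|D\|_2-I(p))_+$. Since $\|c\|_\infty\le\Delta+\|D-c\|_2$, Lemma~\ref{lem:gradient} gives
\[
\E\Delta\le\eta,\qquad \E r\le C\,\E\|c\|_\infty^{1/2}+\E\|D-c\|_2\le C\sqrt\eta .
\]

\emph{Part 1: a differential inequality.} Fix a nondecreasing, twice continuously differentiable function $h$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $w\in[0,1]$, let $h_w(y)=h((y-w)/\varepsilon)$ and $F(w)=\E h_w(p)$. Then $F$ is continuously differentiable, with $F'(w)=-\E h_w'(p)$, and
\begin{equation}\label{eq:sandwich}
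\Pb(p\ge w+\varepsilon)\le F(w)\le\Pb(p>w).
\end{equation}
Apply Lemma~\ref{lem:bobkov} with $\delta=\varepsilon$ to
\[
g=\varepsilon+(1-2\varepsilon)h_w(p),\qquad g_i=\varepsilon+(1-2\varepsilon)h_w(p_i).
\]
Since $\E g$ lies between $F(w)$ and $1/2$, we have $I(\E g)\ge I(F(w))$. Also $I(g)\le I(\varepsilon)+\one\{w<p<w+\varepsilon\}$. Taylor's theorem and $\|D\|_2\le2$ give
\[
\Bigl(\sum_i(g-g_i)^2\Bigr)^{1/2}\le h_w'(p)\|D\|_2+C\varepsilon^{-2}\Delta,\qquad
\sum_i|g-g_i|^3\le C\varepsilon^{-3}\Delta .
\]
If $h_w'(p)\ne0$, then $w<p<w+\varepsilon$, and so $\|D\|_2\le I(w)+I(\varepsilon)+r$. Using $\sqrt{s^2+t^2}\le s+t$, we conclude that
\begin{equation}\label{eq:ode}
I(F(w))\le-F'(w)I(w)+e(w),
\end{equation}
where
\[
e(w)=I(\varepsilon)+\Pb(w<p<w+\varepsilon)+\E\bigl[h_w'(p)(I(\varepsilon)+r)\bigr]+C\varepsilon^{-5}\eta .
\]
Because $\int_0^1h_w'(p)\,dw\le1$,
\[
\int_0^1e(w)\,dw\le2I(\varepsilon)+\varepsilon+C\sqrt\eta+C\varepsilon^{-5}\eta\le C\eta^{1/7}.
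\]

\emph{Part 2: integration.} For $w\in[u,v-\varepsilon]$, both $w$ and $F(w)$ lie in $[\gamma,1-\gamma]$, by \eqref{eq:sandwich} and the hypotheses. On this interval, \eqref{eq:ode} gives
\[
\frac{d}{dw}\bigl\{\Phi^{-1}(F(w))+\Phi^{-1}(w)\bigr\}=\frac{F'(w)I(w)+I(F(w))}{I(F(w))\,I(w)}\le\frac{4e(w)}{\gamma^2}.
\]
Integrate from $u$ to $v-\varepsilon$. The theorem follows from $F(u)\le\Pb(p>u)$, $F(v-\varepsilon)\ge\Pb(p\ge v)$ and $\Phi^{-1}(v)-\Phi^{-1}(v-\varepsilon)\le2\varepsilon/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Let $v=1-\alpha/2$.

\emph{Part 1: reduction to one tail.} For the event $\theta>q_v+a$, take $\psi=1$ on $(-\infty,\theta-a)$, $\psi=0$ on $[\theta,\infty)$, and $\psi$ linear in between. On this event $p\ge v$. Moreover $p\le\Pb_*(G<\theta)$, so $p>1/2$ implies $\hat\theta<\theta$.

For the event $\theta<q_{\alpha/2}-a$, take $\psi=0$ on $(-\infty,\theta]$, $\psi=1$ on $(\theta+a,\infty)$, and $\psi$ linear in between. On this event again $p\ge v$. Now $p\le\Pb_*(G>\theta)$, so $p>1/2$ implies $\hat\theta>\theta$.

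In both cases $\eta(\psi)\le\eta_a$ and $\E p\le1/2+b(\theta)$. If $\theta$ is a median of $\hat\theta$, then also $\Pb(p>1/2)\le1/2$. It remains to bound $\rho=\Pb(p\ge v)$ by half of each stated error probability. We may assume $\rho\ge\alpha/2$.

\emph{Part 2: proof of (i).} Theorem~\ref{thm:dispersion} with $u=1/2$ and $\gamma=\alpha/2$ gives $\Phi^{-1}(\rho)\le-z+C\alpha^{-2}\eta_a^{1/7}$. Hence $\rho\le\alpha/2+C\alpha^{-2}\eta_a^{1/7}$.

\emph{Part 3: proof of (ii).} Write $b=b(\theta)$. If $\rho\ge v$, then $1/2+b\ge\rho v$ already implies $(1-\alpha)\rho\le\alpha/2+2b$. So suppose $\rho<v$, and put
\[
s=z+\Phi^{-1}(\rho)\in[0,2z],\qquad Q(u)=\Phi\bigl(s-\Phi^{-1}(u)\bigr).
\]
Fix $\gamma\in(0,\alpha/2]$. For $u\in[\gamma,v)$, either $\Pb(p>u)>1-\gamma$ or Theorem~\ref{thm:dispersion} applies. In both cases
\[
\Pb(p>u)\ge Q(u)-\gamma-C\gamma^{-2}\eta_a^{1/7}.
\]
We have $\int_0^1Q(u)\,du=\Phi(s/\sqrt2)$, and $Q(u)\le\rho$ for $u\ge v$. Integrating over $[\gamma,v)$ and using $\E p\le1/2+b$ gives
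\begin{equation}\label{eq:mean}
\Phi(s/\sqrt2)\le\tfrac12+b+\tfrac12\alpha\rho+2\gamma+C\gamma^{-2}\eta_a^{1/7}.
\end{equation}
If $\rho\le\alpha/(2(1-\alpha))$, there is nothing to prove. Otherwise $s$ lies in a compact subset of $(0,\infty)$ that depends only on $\alpha$. Choose $\gamma$, depending only on $\alpha$, so that $2\gamma\le\Phi(s/\sqrt2)-\Phi(s/2)$ on this set. Among intervals of length $s$, the centered one has the largest normal probability. Therefore
\[
\rho-\frac\alpha2=\Phi(s-z)-\Phi(-z)\le2\Phi(s/2)-1\le2b+\alpha\rho+C_\alpha\eta_a^{1/7},
\]
which gives (ii).

\emph{Part 4: proof of (iii).} By Part 3, any limit point of $\rho$ is at most $0.0264$. If it exceeds $0.025$, pass to the limit in \eqref{eq:mean} and then let $\gamma\to0$. This gives $\Phi(s/\sqrt2)\le0.50066$, so $s\le0.00235$ and $\rho=\Phi(s-z)\le0.02514$. Adding the two tails completes the proof.
\end{proof}

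\subsection{Proofs for Section~\ref{sec:forests}}\label{sec:proofs_forests}

\begin{proof}[Proof of Theorem~\ref{thm:binned}]
Let $N_t$ be the number of observations equal to $t$, and let $N_{\min}=\min_tN_t$. By a Chernoff bound and a union bound over at most $n$ values, $N_{\min}\ge n\pi/2$ with probability at least $1-1/n$. Since $\|D\|_\infty+\|D-c\|_2\le4$ always, it suffices to bound this sum by $CN_{\min}^{-1/2}$ when $N_{\min}\ge1$.

Observations with the same value have the same $D_i$, by symmetry. So Lemma~\ref{lem:gradient} gives $N_{\min}\|D\|_\infty^2\le\|D\|_2^2\le4$. This finishes the proof for half-sampling.

Under the bootstrap, let $N_t^*$ count the value $t$ in the resample. Let $f=\psi(G)$ and $\pi_0=(1-1/n)^n$. By definition,
\[
D_i-c_i=\E_*\bigl[f\,\bigl(2-W_i-\one\{W_i=0\}/\pi_0\bigr)\bigr].
\]
If $Z_i=t$, then $W_i\sim\Bin(N_t^*,1/N_t)$ given all the counts and the seed. Hence $D_i-c_i=d_t$, where
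\[
d_t=\E_*[f\chi_t(N_t^*)],\qquad \chi_t(m)=2-\frac m{N_t}-\frac{(1-1/N_t)^m}{\pi_0},\qquad \E_*\chi_t(N_t^*)=0 .
\]
Set $F=\sum_tN_td_t\chi_t(N_t^*)$. Then $\|D-c\|_2^2=\sum_tN_td_t^2=\Cov_*(f,F)$. Also
\[
\chi_t(m+1)-\chi_t(m)=\frac{\Lambda_t(m)-1}{N_t},\qquad \Lambda_t(m)=\frac{(1-1/N_t)^m}{\pi_0}.
\]
Apply \eqref{eq:ES} by removing one of the $n$ draws. With $M_t\sim\Bin(n-1,N_t/n)$, this gives
\[
\Var_*F\le\sum_tN_td_t^2\,\E_*\bigl(\Lambda_t(M_t)-1\bigr)^2 .
\]
The binomial generating function yields $\E_*\Lambda_t(M_t)=n/(n-1)\ge1$ and
\[
\E_*\Lambda_t(M_t)^2=\frac{\bigl(1-2/n+1/(nN_t)\bigr)^{n-1}}{(1-1/n)^{2n}}\le\frac{e^{4/N_t}}{(1-1/n)^2}\le1+\frac C{N_t}.
\]
Thus $\Var_*F\le C\|D-c\|_2^2/N_{\min}$. The Cauchy--Schwarz inequality now gives $\|D-c\|_2\le CN_{\min}^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothed}]
\emph{Part 1: one training point.} Fix a cell and a candidate split. Let $N=N_1+N_2$, let $\bar Y$ be the cell mean, and put
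\[
U=\nu(\bar Y_1-\bar Y_2)=N_2(\bar Y-\bar Y_2),
\]
with $U=\nu=0$ if a child is empty. Then $|U|\le\nu$. Add a point with response $y$ to the first child; the second child is symmetric. If $N\ge1$, then $U$ changes by $N_2(y-\bar Y)/(N+1)$ and $\nu$ increases by $N_2^2/(N(N+1))$. If $N=0$, neither changes. Both changes are at most one in absolute value. With $\kappa=k\vee\nu$, the score $|U|/\sqrt\kappa$ therefore changes by at most
\[
\kappa^{-1/2}+|U|\,\kappa^{-3/2}/2\le2/\sqrt k .
\]
For a fixed parent value, adding a point changes the value of a cell by at most $1/k$. The value is also $1$-Lipschitz in the parent value. Along a fixed sequence of cells, the prediction thus changes by at most $(L+1)/k$.

\emph{Part 2: one observation.} Fix the data and an index $i$. Draw $H$ conditionally on $i\in H$, choose $j\notin H$ uniformly, and let $H'=(H\setminus\{i\})\cup\{j\}$. Then $H'$ is uniform among half-samples that omit $i$. Condition on $H$ and $j$.

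Couple the training sets by replacing every copy of $i$ with $j$, and use the same offered subfamilies. Let $M_l$ be the number of copies of $i$ in tree $l$. Then $\E M_l\le1$ and $\E M_l^2\le2$. In any fixed cell, the two versions of each score differ by at most $4M_l/\sqrt k$.

The Gumbel rule chooses a candidate with probability proportional to $\exp(\text{score}/\tau)$. Suppose two score vectors differ by $\tau\beta$, and let $P$ be the choice distribution for the first. The Kullback--Leibler divergence from $P$ to the second distribution is
\[
\log\E_Pe^{\beta}-\E_P\beta\le\|\beta\|_\infty^2/2,
\]
by Hoeffding's lemma. Each node therefore contributes at most $8M_l^2/(k\tau^2)$.

Let $\Omega$ record the training draws, the offered subfamilies and the splits chosen along the $B$ paths to $x$. By the chain rule, the divergence between its two laws is at most $16BL/(k\tau^2)$. By Pinsker's inequality, their total variation distance is at most $3\sqrt{BL/k}/\tau$.

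For a common value of $\Omega$, the two forest predictions differ by at most $B^{-1}\sum_l2M_l(L+1)/k$. Hence, for any $(1/a)$-Lipschitz $\psi$ with values in $[0,1]$,
\[
\bigl|\E_*[\psi(G)\mid i\in H]-\E_*[\psi(G)\mid i\notin H]\bigr|\le\frac3\tau\sqrt{\frac{BL}k}+\frac{2(L+1)}{ka}.
\]
The theorem follows from \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Fix the covariates and a median $\theta$ of $\hat\theta$. Let $f=\one\{G<\theta\}$, and let $p(y)$ be its expectation given $Y=y$. Either $p$ is identically $0$ or identically $1$, or it is smooth with values in $(0,1)$. As in the proof of Theorem~\ref{thm:ci}, $\Pb(p(Y)>1/2)\le1/2$, so only the last case needs attention.

In that case $\bar\sigma\nabla p(y)=\E[f\xi'\mid Y=y]$, which has norm at most $I(p(y))$ by \eqref{eq:NP}. Hence $\Phi^{-1}(p(Y))$ is a $1$-Lipschitz function of the standardized errors. It is nonpositive with probability at least $1/2$. The Gaussian isoperimetric inequality (Borell, 1975) implies that such a function is at least $z$ with probability at most $\Phi(-z)=\alpha/2$. This bounds $\Pb(\theta>q_{1-\alpha/2})$. The other tail follows with $f=\one\{G>\theta\}$.
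\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regression}]
Let $G'$ be computed from the responses $2\mu(X_i)-Y_i$, with the same half-sample, training draws, offered subfamilies and Gumbel variables. We index the last two by tree and depth along the path to $x$. By symmetry, $G'$ has the same law as $G$.

Consider a cell on which $\mu$ is constant and which holds at least $k$ training points. Within it, the reflection leaves all scores unchanged. It also reflects about $\mu(x)$ the value of the cell and the values of its descendants. In case (i) the root is such a cell. So $G'-\mu(x)=\mu(x)-G$, and $b(\mu(x))=0$.

In case (ii), let $A^*=\{x':x'_J=x_J\}$. We show that, with probability tending to one, every tree reaches $A^*$ at depth $|J|$ with at least $k$ training points. Below, $\kappa_0$, $\kappa_1$ and $K_0$ are positive constants depending only on $g$ and the law of $X_{iJ}$.

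Let $A$ be a cell obtained by fixing the coordinates in a subset of $J$ at their values in $x$. There are finitely many such cells, each of positive probability. For each coordinate $j$, consider the training averages of
\[
\one_A,\qquad Y\one_A,\qquad X_j\one_A,\qquad YX_j\one_A .
\]
Apply Hoeffding's inequality to the data and, if it is used, to the bootstrap draw. For any fixed $t>0$, with probability at least $1-K_0Bd\,e^{-\kappa_0nt^2}$, all these averages in all trees are within $t$ of their expectations. For small $t$, the quantities $2U/n$ and $2\nu/n$ from the proof of Theorem~\ref{thm:smoothed} are then within $K_0t$ of their population values. Also, $A^*$ holds at least $k$ points for large $n$.

For $j\notin J$, the population value of $U$ is zero by independence. Since $|U|\le\nu$, the score is at most $\sqrt{|U|}\le\sqrt{K_0tn}$. A coordinate that is already fixed has score zero. If $A\ne A^*$, some free coordinate in $J$ has population values of $|U|$ and $\nu$ of order $n$. As $k=o(n)$, its score is at least $2\kappa_1\sqrt n$ for small $t$ and large $n$.

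Choose $t$ with $\sqrt{K_0t}\le\kappa_1$. Since $\tau\le1$, the chance that a given node $A\ne A^*$ is not split on a free coordinate of $J$ is at most $d\,e^{-\kappa_1\sqrt n}$. A union bound over $B|J|$ nodes proves the claim.

The same claim holds for the reflected data. Thus $G'-\mu(x)=\mu(x)-G$ with probability $1-o(1)$. It follows that $\Pb(G>\mu(x))$ and $\Pb(G<\mu(x))$ differ by $o(1)$, so $b(\mu(x))\to0$. The final statement is Theorem~\ref{thm:ci}(iii).
\end{proof}

\begin{proof}[Proof of the influence bound for Mondrian forests]
Let the data be i.i.d., with responses in $[0,1]$ and a covariate density bounded below on $[0,1]^d$. Let $x$ be a fixed interior point and $\lambda\ge1$. For a Mondrian tree, let $T(x)$ be the cell containing $x$, and let $N$ be the number of half-sample points in it. Empty cells predict zero.

The swap in the proof of Theorem~\ref{thm:smoothed} changes the prediction of this tree by at most $2/(1\vee N)$. Conditioning on $i\in H$ at most doubles a nonnegative expectation. So \eqref{eq:half} gives $\eta_a\le2a^{-1}\E[1/(1\vee N)]$.

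Given the tree, $N$ is binomial, so $\E[1/(1\vee N)]=O(n^{-1}\E[1/|T(x)|])$. By Mourtada et al.\ (2020, Proposition 1), the distances from $x$ to the faces of $T(x)$ are independent exponential variables of rate $\lambda$, truncated at the boundary of the cube. Hence $\E[1/|T(x)|]=O(\lambda^d)$, and $\eta_a=O(\lambda^d/(na))$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{} Agarwal, A., Tan, Y. S., Ronen, O., Singh, C. and Yu, B. (2022). Hierarchical shrinkage: improving the accuracy and interpretability of tree-based models. \emph{International Conference on Machine Learning}.
\bibitem{} Athey, S., Tibshirani, J. and Wager, S. (2019). Generalized random forests. \emph{Annals of Statistics} 47.
\bibitem{} Austern, M. and Syrgkanis, V. (2020). Asymptotics of the empirical bootstrap method beyond asymptotic normality. arXiv:2011.11248.
\bibitem{} Bakry, D. and Ledoux, M. (1996). L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Inventiones Mathematicae} 123.
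\bibitem{} Bakshi, S., Huang, Y., Panigrahi, S. and Dempsey, W. (2024). Inference with randomized regression trees. arXiv preprint.
\bibitem{} Bobkov, S. G. (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Annals of Probability} 25.
\bibitem{} Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Inventiones Mathematicae} 30.
\bibitem{} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem{} Breiman, L. (2001). Random forests. \emph{Machine Learning} 45.
\bibitem{} B\"uhlmann, P. and Yu, B. (2002). Analyzing bagging. \emph{Annals of Statistics} 30.
\bibitem{} Cattaneo, M. D., Klusowski, J. M. and Tian, P. M. (2022). On the pointwise behavior of recursive partitioning and its implications for heterogeneous causal effect estimation. arXiv preprint.
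\bibitem{} Cattaneo, M. D., Klusowski, J. M. and Underwood, W. G. (2023). Inference with Mondrian random forests. arXiv:2310.09702.
\bibitem{} Chakraborty, M. and Ghosal, S. (2021). Coverage of credible intervals in nonparametric monotone regression. \emph{Annals of Statistics} 49.
\bibitem{} Chetverikov, D., Shaikh, A. and Wilhelm, D. (2026). Inconsistency of deep random forests. arXiv:2612.06569.
\bibitem{} De, A., Mossel, E. and Neeman, J. (2016). Majority is stablest: discrete and SoS. \emph{Theory of Computing} 12.
\bibitem{} Efron, B. (1981). Nonparametric standard errors and confidence intervals. \emph{Canadian Journal of Statistics} 9.
\bibitem{} Goldstein, L. (2007). $L^1$ bounds in normal approximation. \emph{Annals of Probability} 35.
\bibitem{} Groeneboom, P. and Jongbloed, G. (2023). Credible intervals and bootstrap confidence intervals in monotone regression. arXiv:2307.16168.
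\bibitem{} Hartigan, J. A. (1969). Using subsample values as typical values. \emph{Journal of the American Statistical Association} 64.
\bibitem{} Khot, S., Kindler, G., Mossel, E. and O'Donnell, R. (2007). Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM Journal on Computing} 37.
\bibitem{} Kuchibhotla, A. K., Balakrishnan, S. and Wasserman, L. (2024). The HulC: confidence regions from convex hulls. \emph{Journal of the Royal Statistical Society, Series B} 86.
\bibitem{} Lakshminarayanan, B., Roy, D. M. and Teh, Y. W. (2014). Mondrian forests: efficient online random forests. \emph{Advances in Neural Information Processing Systems} 27.
\bibitem{} Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability} 18.
\bibitem{} McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. \emph{Foundations of Computer Science}.
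\bibitem{} Mentch, L. and Hooker, G. (2016). Quantifying uncertainty in random forests via confidence intervals and hypothesis tests. \emph{Journal of Machine Learning Research} 17.
\bibitem{} Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics} 171.
\bibitem{} Mourtada, J., Ga\"iffas, S. and Scornet, E. (2020). Minimax optimal rates for Mondrian trees and forests. \emph{Annals of Statistics} 48.
\bibitem{} Neufeld, A. C., Gao, L. L. and Witten, D. M. (2022). Tree-values: selective inference for regression trees. \emph{Journal of Machine Learning Research} 23.
\bibitem{} Peng, W., Coleman, T. and Mentch, L. (2022). Rates of convergence for random forests via generalized U-statistics. \emph{Electronic Journal of Statistics} 16.
\bibitem{} Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Annals of Statistics} 22.
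\bibitem{} Salman, H., Yang, G., Li, J., Zhang, P., Zhang, H., Razenshteyn, I. and Bubeck, S. (2019). Provably robust deep learning via adversarially trained smoothed classifiers. \emph{Advances in Neural Information Processing Systems} 32.
\bibitem{} Soloff, J. A., Barber, R. F. and Willett, R. (2024). Bagging provides assumption-free stability. \emph{Journal of Machine Learning Research} 25.
\bibitem{} Syrgkanis, V. and Zampetakis, M. (2020). Estimation and inference with trees and forests in high dimensions. \emph{Conference on Learning Theory}.
\bibitem{} Wager, S. and Athey, S. (2018). Estimation and inference of heterogeneous treatment effects using random forests. \emph{Journal of the American Statistical Association} 113.
\end{thebibliography}

\end{document}
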